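\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\begin{document}

\title{Sharp Swampland Bounds for GW170817-compatible Einstein-Gauss-Bonnet Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the de Sitter Swampland criteria imply for Einstein-Gauss-Bonnet inflation when the gravitational wave speed obeys $|c_T^2-1|\le\eta$. We use the exact background equations, with arbitrary potential and coupling. If $|V_\phi|\ge cV$ and the scalar spectrum is nearly flat, the tensor-to-scalar ratio $r$ has a gap. At leading order it cannot lie between $(12+8/c^2)\eta^2$ and the general relativistic value $8c^2$, and both edges are attained. For $c=1$ and the GW170817 tolerance this gives $r<8\times10^{-28}$. For $c_T^2=1$ exactly the lower branch is absent, because the small $r$ found in earlier work comes with a spectrum that falls as $k^{-2}$. The refined criterion gives instead a bound linear in $\eta$, and it does leave room for $c_T^2=1$. We construct stable models, one of them exactly luminal, that have $n_S\simeq0.97$, end inflation, and satisfy the distance, de Sitter and trans-Planckian censorship criteria throughout.
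\end{abstract}

\maketitle

\section{Introduction}

The neutron star merger GW170817 and its gamma-ray counterpart showed that gravitational waves travel at the speed of light to within $|c_T^2-1|<6\times10^{-15}$ \cite{GW}. This ruled out many scalar-tensor models of the late Universe \cite{EZ}. The measurement concerns the present epoch, but a series of works has explored the hypothesis that it also holds during inflation. We adopt this hypothesis and keep the tolerance as a free parameter, $|c_T^2-1|\le\eta$.

In Einstein-Gauss-Bonnet theory a scalar field with potential $V(\phi)$ couples to the Gauss-Bonnet invariant through a function $\xi(\phi)$. In reduced Planck units the gravitational wave speed is \cite{HN}
\begin{equation}\label{cT}
c_T^2=\frac{1-4\ddot\xi}{1-4H\dot\xi}\, .
\end{equation}
Odintsov and Oikonomou observed that $c_T^2=1$ means $\dot\xi\propto a$ \cite{OO19}, and with Fronimos they built a slow-roll formalism on this condition \cite{OOF20}. In Ref.~\cite{OO20} they applied it to the Swampland criteria \cite{OV,Obied}. They found that $r\simeq8(\xi_\phi/\xi_{\phi\phi})^2$ stays small when $|V_\phi|/V\sim1$, and concluded that the criteria can be met for rather general $V$ and $\xi$. Yi and Gong had reached a similar conclusion for $\xi\propto1/V$, with no restriction on $c_T$ \cite{YG}. The analysis was extended in Ref.~\cite{OOF23}, models with a finite tolerance were studied in Ref.~\cite{O24}, and this framework remains in active use \cite{O26,OO26}. These works rely on slow-roll expansions. For a linear coupling it is known that $c_T^2=1$ forces $\ddot\phi=H\dot\phi$, which spoils the spectral index \cite{OF20,OOF23}. We know of no earlier bound on $r$ in terms of $\eta$ that covers all potentials and couplings.

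In this letter we derive such bounds and show that they are optimal. In short, the results are the following.
\begin{enumerate}
\item Under the criterion $|V_\phi|\ge cV$, a nearly flat spectrum with $r<8c^2$ requires $r\lesssim(12+8/c^2)\eta^2$, see Eqs.~(\ref{main}) and (\ref{gap}). This replaces the estimate $r\ll1$ of Ref.~\cite{OO20}. It also shows that the case $\eta=0$ treated there cannot give the observed spectrum on a steep potential.
\item Under the refined criterion \cite{GK,OPSV}, $r$ is at most of order $\eta+e^{-n}$, where $n$ is the number of slow $e$-foldings that remain, see Eqs.~(\ref{refined}) and (\ref{refinedr}).
\item What these bounds allow can be realized. The family (\ref{model}) contains viable models that obey the first criterion for any $\eta>0$, and viable models that obey the refined criterion with $\eta=0$.
\end{enumerate}
The inequalities are derived from the exact background equations. To translate them into spectra we use the standard horizon-crossing formulas.

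\section{The Swampland Criteria for Einstein-Gauss-Bonnet Theory with Bounded Gravitational Wave Speed}

We set $M_p=1$ and consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left(\frac R2-\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)-\frac12\xi(\phi)\mathcal G\right),
\end{equation}
with smooth $V$ and $\xi$. In an expanding flat Friedmann-Robertson-Walker Universe the field equations are
\begin{align}
3H^2&=\tfrac12\dot\phi^2+V+12\dot\xi H^3,\label{f1}\\
2\dot H&=-\dot\phi^2+4\ddot\xi H^2+8\dot\xi H\dot H-4\dot\xi H^3,\label{f2}\\
0&=\ddot\phi+3H\dot\phi+V_\phi+12\xi_\phi H^2(\dot H+H^2).\label{f3}
\end{align}
The last one follows from the first two wherever $\dot\phi\ne0$. A subscript $\phi$ denotes a field derivative, and a prime denotes a derivative with respect to $N=\ln a$. We define
\begin{equation}
\epsilon=-\frac{H'}{H},\quad \delta=4H\dot\xi,\quad F=1-\delta,\quad g=\frac\delta F,\quad y=\frac{\phi'}{\sqrt F},\quad \alpha=c_T^2-1,\quad\lambda=-\frac{V_\phi}{V}.
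\end{equation}
Here $F>0$ is the condition that the graviton is not a ghost. Equation (\ref{cT}) reads $4\ddot\xi=\delta-\alpha F$, so Eqs.~(\ref{f2}) and (\ref{f1}) become
\begin{equation}\label{alg}
2\epsilon=y^2+\alpha,\qquad V=FH^2\left(3-\tfrac12y^2\right).
\end{equation}
From $\delta'=4\ddot\xi-\epsilon\delta$ we get
\begin{equation}\label{delta}
\delta'=(1-\epsilon)\delta-\alpha F=\left(1-\tfrac12y^2+\tfrac12\alpha\right)\delta-\alpha .
\end{equation}
Next we differentiate $\ln V$ in Eq.~(\ref{alg}), using $(\ln V)'=-\lambda y\sqrt F$ and $F'/F=\alpha-(1-\epsilon)g$. Wherever $y\ne0$ this gives
\begin{equation}\label{slope}
\lambda\sqrt F=y+\frac{(1-\epsilon)g}{y}+\frac{y'}{3-y^2/2}\, .
\end{equation}
Equations (\ref{alg})--(\ref{slope}) involve no approximation.

They can also be read backwards, as in the usual reconstruction method \cite{NOS,FC}. Choose smooth functions $0<y(N)<\sqrt6$ and $\delta(N)<1$. Then Eq.~(\ref{delta}) gives $\alpha$, Eq.~(\ref{alg}) gives $\epsilon$, $H$ and $V$, and we integrate $\phi'=y\sqrt F$ and $\xi'=\delta/(4H^2)$. Since $\phi$ is monotonic, $V$ and $\xi$ are smooth functions of $\phi$, and Eqs.~(\ref{f1})--(\ref{f3}) hold.

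The quadratic action of the curvature perturbation is $\frac12\int dt\,d^3x\,a^3Q_s[\dot\zeta^2-c_A^2(\nabla\zeta)^2/a^2]$, where \cite{HN}
\begin{equation}
Q_s=\frac{\dot\phi^2+3Q_a^2/(2F)}{[H+Q_a/(2F)]^2},\qquad
c_A^2=1+\frac{Q_aQ_e/(2F)+Q_fQ_a^2/(2F)^2}{\dot\phi^2+3Q_a^2/(2F)} .
\end{equation}
In our variables $Q_a=-4\dot\xi H^2=-\delta H$, $Q_e=-16\dot\xi\dot H=4\epsilon\delta H$ and $Q_f=8(\ddot\xi-H\dot\xi)=-2\alpha F$. Therefore
\begin{equation}\label{Qs}
Q_s=\frac{F\rho}{8(1-g/2)^2},\qquad c_A^2=1-\frac{8y^2}{\rho}\,g^2-\frac{12g^2}{\rho}\,\alpha,\qquad \rho\equiv8y^2+12g^2 .
\end{equation}
For the Bunch-Davies vacuum and slowly varying coefficients, the spectra at horizon crossing are $\mathcal P_\zeta=H^2/(4\pi^2Q_sc_A^3)$ and $\mathcal P_T=2H^2/(\pi^2Fc_T^3)$, so that
\begin{equation}\label{r}
r=\frac{\rho}{(1-g/2)^2}\,\frac{c_A^3}{c_T^3}.
\end{equation}
By Eq.~(\ref{Qs}), $1-c_A^2$ is a weighted average of $g^2$ and $\alpha$, and it is at most $\frac23y^2+|\alpha|$. For $|y|\le1$ and small $\alpha$, a small $r$ therefore requires a small $\rho$. In that case
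\begin{equation}
r=\rho\,[1+\mathcal O(|g|+|\alpha|)],\qquad \mathcal P_\zeta\simeq\frac{2H^2}{\pi^2\rho}.
\end{equation}
We shall state all bounds in terms of $\rho$, which is defined on any background. A nearly flat spectrum corresponds to a nearly constant $\rho$.

Let us now turn to the Swampland criteria. With constants $d$, $c$, $\tilde c$ of order unity, they are:
\begin{enumerate}
\item The distance criterion, $|\Delta\phi|\le d$ \cite{OV}.
\item The gradient criterion, $|V_\phi|\ge cV$ \cite{Obied}.
\item The refined criterion, which asks that at each point either $|V_\phi|\ge cV$ or $V_{\phi\phi}\le-\tilde cV$ \cite{GK,OPSV}.
\end{enumerate}
For a minimally coupled field the second gives $r\gtrsim8c^2$, and the third is also in conflict with the data \cite{Agrawal,Fukuda}. Our standing assumptions on an interval $[N_1,N_2]$ are
\begin{equation}\label{A}
F>0,\qquad|\alpha|\le\eta\le\tfrac12,\qquad|y|\le Y\le1 .
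\end{equation}
They imply $V>0$ and $0<1-\epsilon\le1+\eta/2$. The last assumption says roughly that $\epsilon\le1/2$. We impose nothing on $\ddot\phi$ or on the direction of the motion.

We first bound the Gauss-Bonnet term. The coefficient of $\delta$ on the right of Eq.~(\ref{delta}) is at least $\mu=1-(Y^2+\eta)/2\ge1/4$. Integrating this linear equation backwards from $N_2$, we find
\begin{equation}\label{D}
|\delta(N)|\le D(N)\equiv\frac\eta\mu+|\delta(N_2)|\,e^{-\mu(N_2-N)} .
\end{equation}
The function $D(N)$ increases with $N$. Wherever $|\delta|\le D<1$ we also have
\begin{equation}\label{Gamma}
\sqrt F\ge\sqrt{1-D},\qquad|g|\le\frac D{1-D},\qquad|(1-\epsilon)g|\le\Gamma\equiv\frac{(1+\eta/2)D}{1-D}.
\end{equation}

Now suppose that the gradient criterion holds on $[N_1,N_2]$. Take $h>0$ and $N_*\in[N_1+h,N_2-h]$, put $D=D(N_*+h)$, and assume that
\begin{equation}\label{b}
D<1,\qquad b\equiv c\sqrt{1-D}-Y\left(1+\frac1{2h}\right)>0 .
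\end{equation}
The sign of $\lambda$ is constant, so after $\phi\to-\phi$ if necessary we have $\lambda\ge c$. At any point of $[N_*-h,N_*+h]$ where $|y|>\Gamma/b$, Eq.~(\ref{slope}) gives
\begin{equation}
y'\ge\left(3-\tfrac12y^2\right)\left(c\sqrt{1-D}-Y-b\right)\ge\frac52\,\frac Y{2h}>\frac Yh .
\end{equation}
If $y(N_*)>\Gamma/b$, then $y$ keeps increasing at this rate and $y(N_*+h)>Y$. If $y(N_*)<-\Gamma/b$, the same argument backwards in time gives $y(N_*-h)<-Y$. Both contradict (\ref{A}). Hence, for every potential and coupling, the gradient criterion together with (\ref{A}) and (\ref{b}) implies
\begin{equation}\label{main}
|y(N_*)|\le\frac\Gamma b,\qquad\rho(N_*)\le\frac{D^2}{(1-D)^2}\left[12+\frac{8(1+\eta/2)^2}{b^2}\right].
\end{equation}

The right side still contains $\delta(N_2)$, but the flatness of the spectrum removes it. Fix $c$, a number $K\ge1$ and a number $\bar\rho<8\min(c,1)^2$. Choose $h_0$ so that $\sqrt{\bar\rho/8}\,(1+1/(2h_0))<c$. Write $\rho_*=\rho(N_*)$, and suppose that the gradient criterion, $F>0$ and $|\alpha|\le\eta$ hold on $[N_*-h_0,N_*+L]$, together with
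\begin{equation}\label{flat}
\rho\le\bar\rho,\qquad\rho\le K\rho_* .
\end{equation}
Below, $C$ denotes constants that depend only on $c$, $K$, $\bar\rho$ and $h_0$.

We apply Eq.~(\ref{main}) twice. First take $N_2=N_*+L$, $Y^2=\bar\rho/8$ and $h=h_0$. Since $|g|\le\sqrt{\rho/12}<\sqrt{2/3}$ and $\delta=g/(1+g)$, we have $|\delta(N_2)|\le C\sqrt{\rho_*}$. Thus $D\le C(\eta+e^{-L/4}\sqrt{\rho_*})$. For $L$ large enough and $\eta$ small enough, $b$ is bounded away from zero, and Eq.~(\ref{main}) gives $\sqrt{\rho_*}\le C\eta+\frac12\sqrt{\rho_*}$. So $\rho_*=\mathcal O(\eta^2)$, and $\rho_*=0$ if $\eta=0$.

For $\eta>0$ we may now take $Y^2=K\rho_*/8=\mathcal O(\eta^2)$ and $h=\sqrt\eta$. This gives $b=c-\mathcal O(\sqrt\eta)$ and
\[
D\le\left(\eta+e^{-L}\sqrt{K\rho_*/12}\right)[1+\mathcal O(\sqrt\eta)] .
\]
Inserting these in Eq.~(\ref{main}) and solving for $\rho_*$, we obtain
\begin{equation}\label{gap}
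\rho_*\le\frac{(12+8/c^2)\,\eta^2}{\left[1-e^{-L}\sqrt{K\left(1+\frac2{3c^2}\right)}\right]^2}\,\left[1+\mathcal O(\sqrt\eta)\right].
\end{equation}
For $c\le1$ and a long enough flat stretch of the spectrum, the values between $(12+8/c^2)\eta^2$ and $8c^2$ are therefore forbidden at leading order.

Neither edge of this gap can be moved. The upper one is attained by ordinary power-law inflation, with $\xi=0$ and $y=\lambda=c$. For the lower one we use the power-law solutions with exponential potential and coupling \cite{NOS,GS09}, which have constant $y$ and $g$. For $\alpha=\eta$ and $\lambda=c$, Eqs.~(\ref{alg})--(\ref{slope}) reduce to
\begin{equation}
\left(1-\frac{y^2+\eta}2\right)g=\eta,\qquad\frac{cy}{\sqrt{1+g}}=y^2+\eta .
\end{equation}
By the implicit function theorem there is a solution with $g=\eta+\mathcal O(\eta^2)$ and $y=\eta/c+\mathcal O(\eta^2)$. It has constant $\rho=(12+8/c^2)\eta^2[1+\mathcal O(\eta)]$.

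The observed range of scales is long enough for the argument. Take $c=1$, $K=2$, $\bar\rho=0.1$, $h_0=1/2$ and $L=4.5$, and let $N_*$ correspond to $k=0.002\,{\rm Mpc}^{-1}$. The window is then $0.0012\le k\,{\rm Mpc}\le0.18$. On it $\mathcal P_\zeta$ changes by about $20\%$ \cite{Planck}, and $r<0.036$ \cite{BK}, so (\ref{flat}) holds with a wide margin. For $\eta\le10^{-3}$ the first step gives $D\le1.01\eta+0.0085\sqrt{\rho_*}$, $b\ge0.77$ and $\sqrt{\rho_*}\le5.1D$. Hence
\begin{equation}\label{first}
\sqrt{\rho_*}\le5.4\,\eta .
\end{equation}
For $\eta\le10^{-6}$ we repeat the step with $Y=2.7\eta$ and $h=0.01$. Now $D\le1.0001\eta+0.0046\sqrt{\rho_*}$ and $\sqrt{\rho_*}\le4.473D$, so
\begin{equation}\label{number}
\rho_*\le21\,\eta^2 .
\end{equation}
With the GW170817 value of $\eta$ this means $r<8\times10^{-28}$ and $H\lesssim3\times10^{-18}M_p\simeq7$ GeV.

For $\eta=0$ the bound gives $\rho_*=0$. So an exactly luminal theory cannot combine the gradient criterion, a small $r$ and a flat spectrum. We can also say which spectrum it does produce. In this case Eq.~(\ref{delta}) gives $\delta\propto aH$. Taking $N_2=N_*+h$ and $h=\sqrt Y$ in Eq.~(\ref{main}), we find for small $Y$ and $\delta$ that
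\begin{equation}
12g^2\le\rho\le\left(12+\frac8{c^2}\right)g^2\,[1+o(1)] .
\end{equation}
Thus $k^2\mathcal P_\zeta/H^2$ is constant to within a factor $1+2/(3c^2)$. For a constant slope one has $Q_s\propto a^2$ and $n_S=-1$.

Let us now consider the refined criterion. Assume (\ref{A}), and let the refined criterion hold on a window of $\ell+2$ $e$-foldings inside $[N_1,N_2]$. Suppose that $|\delta|\le D<1$ and $0<y_-\le|y|\le y_+\le1$ on this window, and that
\begin{equation}\label{small}
\frac75y_++\frac\Gamma{y_-}<c\sqrt{1-D}.
\end{equation}
We may take $y>0$. By the mean value theorem there is a time $N_a$ in the first $e$-folding, and a time $N_b$ in the last one, at which $|y'|\le y_+-y_-$. At both times Eq.~(\ref{slope}) gives
\begin{equation}\label{ends}
|\lambda\sqrt F-y|\le\frac\Gamma{y_-}+\frac25(y_+-y_-),
\end{equation}
so $|\lambda|<c$ there, by (\ref{small}).

Wherever $|\lambda|<c$, the refined criterion gives $\lambda_\phi=\lambda^2-V_{\phi\phi}/V\ge\tilde c$. Hence $\lambda$ cannot decrease through any value in $(-c,c)$, and it stays in this interval between $N_a$ and $N_b$. It follows that
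\begin{equation}
\lambda(N_b)-\lambda(N_a)\ge\tilde c\,[\phi(N_b)-\phi(N_a)]\ge\tilde c\,\ell\,y_-\sqrt{1-D}.
\end{equation}
On the other hand, Eq.~(\ref{ends}) and $|\lambda-\lambda\sqrt F|\le cD$ bound the same difference from above by $\frac95(y_+-y_-)+2\Gamma/y_-+2cD$. Comparing the two, we obtain
\begin{equation}\label{refined}
\left[\tilde c\,\ell\sqrt{1-D}-\frac95\left(\frac{y_+}{y_-}-1\right)\right]y_-^2\le2\Gamma+2cDy_- .
\end{equation}

To express this through $\rho$, let $D$ be the bound (\ref{D}) at the end of the window, so that $\eta\le D$. Suppose that on the window
\[
0<\rho_{\max}\le K\rho_{\min},\qquad \rho_{\max}\le2\min(c,1)^2,\qquad B\equiv\tilde c\,\ell-\tfrac95(\sqrt K-1)>0 .
\]
We keep $c$, $\tilde c$, $K$ and $\ell$ fixed and take $D$ small. If $\rho_{\min}\ge16D/B$, then $12g^2/\rho=\mathcal O(D)$. Consequently $8y_-^2=\rho_{\min}[1+\mathcal O(D)]$, $y_+/y_-\le\sqrt K+\mathcal O(D)$ and $\Gamma/y_-=\mathcal O(\sqrt D)$. Since $y_+\le c/2$, condition (\ref{small}) holds. Equation (\ref{refined}) then gives $y_-=\mathcal O(\sqrt D)$, and hence $By_-^2\le2D[1+\mathcal O(\sqrt D)]$. In every case, therefore,
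\begin{equation}\label{refinedr}
\rho_{\min}\le\frac{16D}{B}\left[1+\mathcal O(\sqrt D)\right].
\end{equation}

The coefficient 16 is optimal for long windows. To see this, keep $y$ constant, with $y^2$ of order $D$. Let $\delta$ grow linearly from $-D+m$ to $D$ across the window, with slope $m=2D/(\ell+3)$. Equations (\ref{delta}) and (\ref{slope}) give $|\alpha|\le D+\mathcal O(D^2)$ and $V_{\phi\phi}/V=-m/y^2+\mathcal O(D)$. The refined criterion thus holds up to $\rho\simeq16D/[\tilde c(\ell+3)]$.

For $c=\tilde c=1$, $K=2$ and the five $e$-foldings used above, $\ell=3$ and Eq.~(\ref{refinedr}) gives $\rho_{\max}\le15D$. If (\ref{A}) holds with $Y^2=0.1$ for $n$ further $e$-foldings, at the end of which $|\delta|\le1$, then
\begin{equation}\label{linear}
r\lesssim15\left(1.06\,\eta+e^{-0.95n}\right).
\end{equation}
For the GW170817 tolerance and $n\ge38$ this is $r\lesssim10^{-13}$. Unlike Eq.~(\ref{gap}), this bound does not vanish at $\eta=0$.

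We now show that both remaining possibilities are realized by complete inflationary histories. It suffices to treat $c\ge1$. Put $\gamma=2c$, and choose $0\le\nu\le0.1$, $\theta\in\{0,1\}$ and times $N_i<0<N_0\le N_i+100$. For positive $x_0$ and $x_1$ define
\begin{equation}\label{model}
x=x_0e^{\nu N}+x_1e^N,\qquad y=x+v,\qquad\delta=\gamma\left(\theta x_0e^{\nu N}+x_1e^N\right)e^{-U},\qquad U=\frac12\int_{N_i}^Ny^2\,dN .
\end{equation}
The function $v$ provides the exit. It vanishes for $N\le N_0$, and $v'$ rises smoothly and monotonically from $0$ at $N_0$ to $3\gamma$ at $N_0+\Delta$, where $\Delta=x(N_0)/(6\gamma)$. After that $v'=3\gamma$. With $s=x(N_0+1)$, we require
\begin{equation}\label{par}
\gamma s\le10^{-2},\qquad x_1e^{N_0}\ge4x_0e^{\nu N_0},\qquad\gamma x_1e^{N_i}\ge10(\tilde c+c^2)\,x_0^2 .
\end{equation}
The reconstruction described after Eq.~(\ref{slope}) turns (\ref{model}) into an exact solution, and Eq.~(\ref{delta}) gives
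\begin{equation}\label{alphamodel}
c_T^2-1=\theta\,\frac{\gamma(1-\nu)\,x_0e^{\nu N-U}}{1-\delta/2}.
\end{equation}
The models with $\theta=0$ are exactly luminal. Those with $\theta=1$ meet any tolerance $\eta>0$ if $x_0$ is decreased at fixed $x_1/x_0$, which preserves (\ref{par}).

Inflation ends, with $\epsilon=1$, at a time $N_e\le N_0+\Delta+\sqrt2/(3\gamma)<N_0+1/4$. Up to that time $0<\delta\le0.01$, $0\le\alpha\le0.011$ and $y^2\le2$. By Eq.~(\ref{Qs}) we have $Q_s>0$ and $c_A^2>0.98$, and also $F>0$ and $c_T^2\ge1$. So there are no ghost or gradient instabilities. For $N\le N_0+\Delta$ we have $y\le\frac32x\le0.0075$, which gives $q\equiv(1-\epsilon)e^{-U}\ge0.99$. Afterwards $y'\ge3\gamma$. The total excursion is therefore
\begin{equation}
\Delta\phi\le\tfrac32s\,(N_0+\Delta-N_i)+\frac1{3\gamma}<1 .
\end{equation}

It remains to check the de Sitter criteria. All three terms on the right of Eq.~(\ref{slope}) are non-negative, and $F\le1$. For $N\ge N_0+\Delta$ the last term alone gives $\lambda\ge\gamma>c$. At earlier times the middle term gives
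\begin{equation}\label{w}
\lambda\ge\gamma qw\,\frac xy,\qquad w\equiv\frac{\theta x_0e^{\nu N}+x_1e^N}{x}.
\end{equation}
For $\theta=1$ we have $w=1$ and $\lambda\ge1.32\,c$. The gradient criterion then holds during all of inflation.

For $\theta=0$ we have $w'=(1-\nu)w(1-w)>0$, and $w\ge0.8$ for $N\ge N_0$ by (\ref{par}). Equation (\ref{w}) shows that $\lambda<c$ is possible only when $N<N_0$ and $w<0.51$. In that region $y=x$ and
\begin{equation}
\lambda=F^{-1/2}\left(x+\frac{x'}{3-x^2/2}\right)+\gamma qwF^{-3/2}.
\end{equation}
The first term increases, because $x$, $x'$ and $\delta$ do. The logarithmic derivative of the second is at least $(1-\nu)(1-w)-2x^2\ge0.44$. We now use $\phi'\le x$ and $w/x=(1-w)^2x_1e^{(1-2\nu)N}/x_0^2$ to get
\begin{equation}
\lambda_\phi\ge0.43\,\gamma\,\frac wx\ge\frac{\gamma x_1e^{N_i}}{10\,x_0^2}\ge\tilde c+c^2 .
\end{equation}
Thus $V_{\phi\phi}/V=\lambda^2-\lambda_\phi\le-\tilde c$ wherever the gradient criterion fails. The exactly luminal models satisfy the refined criterion during all of inflation.

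If $x_1\ll x_0$, then $Q_s\propto a^{2\nu}$ near $N=0$, and the predictions are
\begin{equation}
n_S\simeq1-2\nu,\qquad r\simeq(8+12\,\theta\gamma^2)\,x_0^2 .
\end{equation}
Since $y$ increases, the non-constant superhorizon mode of $\zeta$, whose time derivative is proportional to $1/(a^3Q_s)$, dies away. The later evolution therefore leaves these predictions unchanged. As an example take
\begin{equation}
c=\tilde c=1,\quad\nu=0.015,\quad N_i=-6,\quad N_0=38,\quad x_0=2\times10^{-17},\quad x_1=3\times10^{-21},
\end{equation}
which satisfy (\ref{par}). We place the pivot $k=0.05\,{\rm Mpc}^{-1}$ at $N=0$ and normalize $H$ by $\mathcal P_\zeta=2.1\times10^{-9}$. Both models have $\Delta\phi<0.2$ and $n_S\simeq0.970$, which lies between the Planck and ACT values \cite{Planck,ACT}. Their other properties are:
\begin{center}
\begin{tabular}{ccccc}
\hline
$\theta$ & criterion satisfied & $c_T^2-1$ & $r$ & $H$\\
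\hline
1 & gradient & $<10^{-16}$ & $2.2\times10^{-32}$ & $1.5\times10^{-20}$\\
0 & refined & $0$ & $3.2\times10^{-33}$ & $5.8\times10^{-21}$\\
\hline
\end{tabular}
\end{center}
Prompt reheating requires about $61.5+\frac12\ln H$ $e$-foldings after the pivot \cite{LL}, and both models match this to about half an $e$-folding. The total duration is below $44.3$ $e$-foldings, while $\ln(1/H)>45.6$. So the trans-Planckian censorship condition $e^{N_e-N_i}<1/H$ \cite{TCC} holds as well.

Let us compare these results with earlier work. The expression for $r$ in Ref.~\cite{OO20} is the term $8y^2$ of $\rho$. The term $12g^2$ is formally of second order in slow roll. On a steep potential, however, Eq.~(\ref{slope}) gives $g\simeq\lambda y$ when $y$ is small and varies slowly, so the two terms are comparable. Under the assumptions of Ref.~\cite{OO20} one has $y'/y\simeq0$ and $g'\simeq g$, and hence
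\begin{equation}
n_S-1\simeq-\frac{\rho'}\rho\simeq-\frac{6\lambda^2}{2+3\lambda^2}.
\end{equation}
This equals $-1.2$ at $\lambda=1$. The conclusion $r\ll1$ of that paper is correct, but the spectral index, which was not evaluated there, is excluded.

Yi and Gong \cite{YG} quote a steep model with $r=6.6\times10^{-6}$. By Eq.~(\ref{first}), any steep model with this value of $r$ and a flat spectrum has $|c_T^2-1|>4\times10^{-4}$ somewhere in the observed window. The models of Ref.~\cite{O24} assume $|\delta|\ll y^2$. Then Eq.~(\ref{slope}) reduces to its general relativistic form, so they lie outside the lower branch, where $|\delta|\gg y^2$.

Finally, the Lyth bound \cite{Lyth} was treated in Ref.~\cite{OO20} as an additional restriction on the models. On the lower branch it needs no separate check. Over any stretch of $\Delta N$ $e$-foldings on which Eq.~(\ref{main}) applies with a common $D$, we have
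\begin{equation}
|\Delta\phi|\le\frac{\sqrt{1+D}\;\Gamma}{b}\,\Delta N\simeq\frac{D\,\Delta N}{c}.
\end{equation}
For $D\simeq\eta=6\times10^{-15}$, $c=1$ and $\Delta N=60$, this is below $10^{-12}$.

\section{Conclusions}

We have bounded the tensor-to-scalar ratio of Einstein-Gauss-Bonnet inflation in terms of the tolerance $\eta$ on the gravitational wave speed, for arbitrary potential and coupling. With the gradient criterion the sharp bound is $(12+8/c^2)\eta^2$ at leading order, and exact luminality is excluded. With the refined criterion the bound is linear in $\eta$, and exactly luminal models exist. For Swampland constants near unity and the GW170817 tolerance, both bounds lie far below any foreseeable sensitivity. A detection of primordial tensor modes would thus rule out this combination of hypotheses.

The identification of $\rho$ with $r$ assumes the standard vacuum and slowly varying coefficients on the observed scales, so excited states and resonant features need a separate analysis. The explicit models are classical and finely tuned, and we have not studied their radiative stability or their reheating. A natural next step is to allow several scalar fields. Equation (\ref{D}) is then unchanged, but a turning trajectory offers another way to support a steep potential.

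\end{document}
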